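\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\nn}{n_\bullet}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CH}{CH}

\begin{document}
\title{Products of Schubert divisors and equations on a Schubert cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split semisimple group with a simply laced Dynkin diagram.
Every monomial in the Schubert divisors of $G/B$ is a linear combination of Schubert classes,
and Devyatov determined which of the coefficients are equal to 1.
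We give a short proof of his criterion.
A coefficient counts the solutions of a polynomial system on a Schubert cell,
and the criterion can be read off from the linear and quadratic terms of this system.
We also recover the criterion for a coefficient to vanish and
the list of degrees of multiplicity-free monomials.
\end{abstract}

\section{Introduction}

Let $G$ be a split semisimple group of rank $r$ over a field, with a Borel subgroup $B$,
a split maximal torus in $B$, and Weyl group $W$.
Write $\sigma_1,\dots,\sigma_r$ for the simple reflections and $w_0$ for the longest element.
The Schubert classes $Z^w=[\overline{Bw_0w^{-1}B/B}]$, of codimension $\ell(w)$, form a basis of the
Chow ring $\CH^*(G/B)$, and $D_i=Z^{\sigma_i}$ are the \emph{Schubert divisors}.
For $\nn=(n_1,\dots,n_r)\in\ZZ_{\ge0}^r$, define integers $c_{w,\nn}$ by
\[
D_1^{n_1}\cdots D_r^{n_r}=\sum_{w\in W}c_{w,\nn}Z^w .
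\]
The monomial on the left is \emph{multiplicity-free} if its product with some Schubert class is
the class of a point. By duality, this means that one of the $c_{w,\nn}$ equals 1.
Such monomials are of interest because they give upper bounds for the canonical dimension of
simply connected groups \cite{DevCd,Zai}.

The main theorem of Devyatov's paper \cite{Dev} says that, in the simply laced case,
$c_{w,\nn}=1$ if and only if the inversion set of $w$ can be cut into pieces of a special kind,
called clusters. It is Theorem~\ref{main} below, and our goal is to give a simpler proof of it.
In \cite{Dev} it is used to show that the largest degree of a multiplicity-free monomial is
$r(r+1)/2$ in type $A_r$, is $r(r+1)/2-1$ in type $D_r$, and is 19, 26, 34 in types $E_6,E_7,E_8$.
We derive this too (Theorem~\ref{degrees}).
Zainoulline \cite{Zai} found a short construction of monomials of these degrees by divided differences,
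but refers to \cite{Dev} for their maximality in types $D$ and $E$;
see \cite{RZ} for lower bounds in the Kac--Moody setting.
We know of no proof of the criterion other than the original one.

That proof counts paths in the Bruhat graph. It has to follow the inversion set along every kind
of edge, and its longest step is an induction that produces a second path from a pair of orthogonal
inversions. We count solutions of equations instead.
The number $c_{w,\nn}$ is the number of solutions of a general system on the affine space with one
coordinate $t_\alpha$ for each inversion $\alpha$ of $w$.
If some of the equations form a square subsystem, the count factors.
If not, an equation that begins with quadratic terms gives two solutions near the origin.
In the remaining case the roots form a cluster, all equations are linear, and there is one solution.
The argument works for any set of positive roots closed under addition, which makes the induction
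immediate.

Several ingredients come from earlier work.
The definitions of excessive configurations and clusters, the use of Hall's theorem,
the observation that a root can be deleted from a strictly excessive configuration,
and the count excluding obtuse angles are from \cite{Dev}. So is the plan of
Sections~\ref{sec:simple} and~\ref{sec:num}. Everything we take from there is proved here.
Viewing intersection numbers as numbers of solutions is classical, see \cite{KK}.
The vanishing criterion is an instance of a general one for multidegrees \cite[Theorem A]{CCLMZ}.
The closest analogue of our argument is the classification by Esterov and Gusev \cite{EG} of tuples of
lattice polytopes of mixed volume 1. They also reduce by a product formula to an indecomposable
case, which turns out to be linear. They treat that case with the Aleksandrov--Fenchel inequality,
whereas we use a local computation (Lemma~\ref{two}). None of the results of
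\cite{CCLMZ,EG,KK} is used below.

\section{Notation and Preliminaries}

\subsection{Root systems and representations}

Let $\Phi\supset\Phi^+\supset\Pi=\{\alpha_1,\dots,\alpha_r\}$ be the roots, the positive roots and
the simple roots, numbered as in \cite{Bou}. Let $\varpi_i$ be the fundamental weights, and put
$\langle\mu,\alpha\rangle=2(\mu,\alpha)/(\alpha,\alpha)$.
We write $\alpha_i^*(\alpha)$ for the coefficient of $\alpha_i$ in $\alpha$, and $\supp\alpha$ for
the set of simple roots with nonzero coefficient.
For $A\subseteq\Phi^+$ and $I\subseteq\Pi$, put
\[
R_I(A)=\{\alpha\in A:\supp\alpha\cap I\ne\varnothing\},\qquad R_i(A)=R_{\{\alpha_i\}}(A).
\]
The set $A$ is \emph{closed} if every root that is a sum of two elements of $A$ lies in $A$.
In this case $R_I(A)$ and $A\setminus R_I(A)$ are closed as well.
The \emph{inversion set} $N(w)=\Phi^+\cap w\Phi^-$, where $\Phi^-=-\Phi^+$,
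is closed and has $\ell(w)$ elements.

In the simply laced case we normalize $(\alpha,\alpha)=2$ for all roots.
Then $(\varpi_i,\alpha)=\alpha_i^*(\alpha)$, and two distinct positive roots $\alpha,\beta$ have
scalar product $-1$, $0$ or $1$. The product is $-1$ exactly when $\alpha+\beta$ is a root, and $1$
exactly when $\alpha-\beta$ is a root.

Chevalley's formula \cite[\S4.4, Corollary 2]{Dem} states that
\begin{equation}\label{chevalley}
D_iZ^w=\sum_{\alpha\in\Phi^+,\ \ell(\sigma_\alpha w)=\ell(w)+1}
\langle\varpi_i,\alpha\rangle Z^{\sigma_\alpha w}.
\end{equation}
So the $c_{w,\nn}$ are nonnegative and depend only on the root system.
From now on we may therefore take $G$ simply connected and defined over $\CC$.

Let $V_i$ be the irreducible representation with highest weight $\varpi_i$, and $v_i$ a highest
weight vector. For $\alpha\in\Phi^+$, fix a root vector $f_\alpha$ of weight $-\alpha$.
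We need three standard facts \cite[\S\S7, 13, 21]{HumLie}.
\begin{enumerate}
\item[(V1)] $f_\alpha^kv_i\ne0$ if and only if $k\le\langle\varpi_i,\alpha\rangle$.
In particular, $f_\alpha v_i\ne0$ if and only if $\alpha_i\in\supp\alpha$.
\item[(V2)] If $\langle\mu,\alpha\rangle>0$, then $f_\alpha$ is injective on the weight space of
weight $\mu$ in $V_i$.
\item[(V3)] No weight of $V_i$ is longer than $\varpi_i$.
\end{enumerate}

\subsection{Monomials and systems of equations}

Let $e_1,\dots,e_r$ be the standard basis of $\ZZ^r$. We write $|\nn|=\sum n_i$,
$\supp\nn=\{\alpha_i:n_i>0\}$, and $p_I(\nn)=\sum_{\alpha_i\in I}n_ie_i$.

For a closed set $A$, the elements
\[
u(t)=\exp\Big(\sum_{\alpha\in A}t_\alpha f_\alpha\Big),\qquad t\in\CC^A,
\]
form a unipotent group $U_A$, and $t\mapsto u(t)B$ identifies $\CC^A$ with the orbit $U_AB/B$.
The group $U_A$ is the product of its root subgroups in any order, with unique factorization
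\cite[14.4]{Bor}. If $|A|=|\nn|$, put
\[
c(A,\nn)=\deg\big(D_1^{n_1}\cdots D_r^{n_r}\cdot[\overline{U_AB/B}]\big).
\]
The orbit $U_{N(w)}B/B$ is the translate by $w$ of the Schubert cell $Bw^{-1}B/B$.
The classes of the closures of these cells form the basis dual to the $Z^w$ \cite{Che}. Hence
\begin{equation}\label{cell}
c_{w,\nn}=c(N(w),\nn)\quad\text{if }\ell(w)=|\nn|,
\end{equation}
while $c_{w,\nn}=0$ if $\ell(w)\ne|\nn|$.

An \emph{equation of type $i$} on $U_A$ is an equation $\xi(uv_i)=0$ with $\xi\in V_i^*$.
By (V1), its left-hand side is
\begin{equation}\label{taylor}
\xi(u(t)v_i)=\xi(v_i)+\sum_{\alpha\in R_i(A)}\xi(f_\alpha v_i)\,t_\alpha
+\frac12\sum_{\alpha,\beta\in A}\xi(f_\alpha f_\beta v_i)\,t_\alpha t_\beta+\cdots.
\end{equation}
The constant function 1 has this form: take $\xi(v_i)=1$ and $\xi=0$ on the other weight spaces.
A \emph{system of type $\nn$} is a list of linear forms, $n_i$ of them on $V_i$ for each $i$, regarded
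as equations. These systems form a vector space, and ``general'' will mean ``in a suitable nonempty
Zariski open subset''. For $g\in G$, replacing every $\xi$ by $\xi\circ g$ is a linear automorphism of this
space, which we call \emph{translation by $g$}.
A solution of a square system is \emph{simple} if the Jacobian matrix is invertible there.

\begin{lemma}\label{count}
Let $A$ be closed and $|A|=|\nn|$. A general system of type $\nn$ has exactly $c(A,\nn)$ solutions
in $U_A$, all of them simple. Any system of type $\nn$ has at most $c(A,\nn)$ simple solutions in $U_A$.
\end{lemma}

\begin{proof}
The class $D_i$ is the pullback of the hyperplane class under the map $gB\mapsto[gv_i]$.
So the divisors $\xi(gv_i)=0$ form a linear system of class $D_i$ without base points.
By Bertini's theorem in characteristic zero (see \cite{Kle}), $|A|$ general divisors from such linear
systems have no common point on the boundary of $U_AB/B$, which has dimension less than $|A|$,
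and meet $U_AB/B$ transversally. This is the first claim.
By the implicit function theorem, simple solutions persist under small changes of the system.
Since general systems are dense, the second claim follows.
\end{proof}

\section{When $c_{w,\nn}$ vanishes}

In this section $G$ is of arbitrary type.

\begin{definition}
A \emph{configuration} is a pair $(A,\nn)$ with $A\subseteq\Phi^+$ and $\nn\in\ZZ^r_{\ge0}$.
It is \emph{excessive} if $A=R_{\supp\nn}(A)$, $|A|=|\nn|$, and $|R_I(A)|\ge|p_I(\nn)|$ for all
nonempty $I\subsetneq\supp\nn$. It is \emph{strictly excessive} if, moreover, all these inequalities are strict.
\end{definition}

Consider matrices whose columns are indexed by $A$ and which have $n_i$ rows labelled $i$, for each $i$.
Such a matrix has \emph{shape} $(A,\nn)$ if every row labelled $i$ vanishes outside $R_i(A)$.

\begin{lemma}\label{shape}
\begin{enumerate}
\item Let $A$ be closed. The Jacobian matrices at $t=0$ of the systems of type $\nn$ that vanish at $t=0$
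are exactly the matrices of shape $(A,\nn)$.
\item Let $|A|=|\nn|$. An invertible matrix of shape $(A,\nn)$ exists if and only if $(A,\nn)$ is excessive.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $v_i$ and $f_\alpha v_i$, $\alpha\in R_i(A)$, are nonzero and have distinct weights.
So $\xi$ can take arbitrary values on them, and (1) follows from \eqref{taylor}.
An invertible matrix of the given shape exists exactly when the rows can be matched with the columns so that
each row labelled $i$ is matched with an element of $R_i(A)$.
By Hall's marriage theorem \cite{Hall}, this happens if and only if $|R_I(A)|\ge|p_I(\nn)|$ for all
$I\subseteq\supp\nn$. For $I=\supp\nn$ the inequality says that $R_I(A)=A$.
\end{proof}

\begin{proposition}\label{zero}
Let $A$ be closed and $|A|=|\nn|$. Then $c(A,\nn)>0$ if and only if $(A,\nn)$ is excessive.
In particular, $c_{w,\nn}>0$ if and only if $(N(w),\nn)$ is excessive.
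\end{proposition}

\begin{proof}
By Lemma~\ref{count}, $c(A,\nn)>0$ if and only if some system has a simple solution $u\in U_A$.
After translating the system by $u$, we may assume that this solution is $t=0$.
Now apply Lemma~\ref{shape}.
\end{proof}

\section{Necessity of the cluster conditions}

The two lemmas of this section hold in every type. In the propositions, and in all later sections,
the Dynkin diagram is assumed to be simply laced.

\subsection{Two solutions from a quadratic term}

\begin{lemma}\label{two}
Let $A$ be closed, let $(A,\nn)$ be strictly excessive, and let $n_i>0$.
Suppose that $\alpha,\beta\in A$, possibly equal, satisfy $\alpha+\beta\notin\Phi$ and
$f_\alpha f_\beta v_i\ne0$. Then $c(A,\nn)\ge2$.
\end{lemma}

\begin{proof}
Choose $\xi\in V_i^*$ with $\xi(f_\alpha f_\beta v_i)\ne0$ that vanishes on all weight spaces except the
one of weight $\varpi_i-\alpha-\beta$.
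Since $\alpha+\beta$ is not a root, $F(t)=\xi(u(t)v_i)$ has no constant or linear terms.
For the same reason $f_\alpha$ and $f_\beta$ commute, so $t_\alpha t_\beta$ has a nonzero coefficient in
the quadratic part $q$ of $F$. Fix $\tau\in\CC^A$ with all coordinates nonzero and $q(\tau)\ne0$.

We claim that some matrix $M$ of shape $(A,\nn-e_i)$ has kernel $\CC\tau$.
For each $\gamma\in A$, the configuration $(A\setminus\{\gamma\},\nn-e_i)$ is excessive.
Indeed, deleting $\gamma$ lowers $|R_I(A)|$ by at most 1. For nonempty $I\subsetneq\supp\nn$ the strict
inequality allows for this loss, and for $I=\supp\nn$ both sides become $|A|-1$.
By Lemma~\ref{shape}(2), no maximal minor vanishes identically on the space of matrices of shape
$(A,\nn-e_i)$. So one of these matrices has all its maximal minors nonzero.
By Cramer's rule, its kernel is spanned by a vector with all coordinates nonzero.
Rescaling the columns preserves the shape and turns this vector into $\tau$, which proves the claim.

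By Lemma~\ref{shape}(1), some system of type $\nn-e_i$ vanishes at $t=0$ and has Jacobian matrix $M$ there.
As $M$ has full rank $|A|-1$, near the origin this system cuts out transversally a smooth curve
$t(s)=s\tau+O(s^2)$. Add the equation $F(t)-\varepsilon=0$, which is of type $i$.
On the curve it reads
\[
q(\tau)s^2+O(s^3)=\varepsilon,
\]
and for small $\varepsilon\ne0$ it has two simple roots near $s=0$.
We have found a system of type $\nn$ with two simple solutions, so $c(A,\nn)\ge2$ by Lemma~\ref{count}.
\end{proof}

\begin{example}
Let $G=SL_4$, $w=\sigma_2\sigma_1\sigma_3\sigma_2$, and $\nn=(1,2,1)$.
The configuration $(N(w),\nn)$ is strictly excessive, and $U_{N(w)}$ consists of the block matrices
$\left(\begin{smallmatrix}1&0\\ t&1\end{smallmatrix}\right)$, where $t$ is a $2\times2$ matrix.
Equations of types 1 and 3 are affine-linear in $t$, while those of type 2 also involve $\det t$,
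which plays the role of $F$. A general system amounts to three linear equations and one quadratic
equation, and $c_{w,\nn}=2$.
\end{example}

\subsection{Strictly excessive configurations}

\begin{definition}
A \emph{cluster} is a strictly excessive configuration $(A,\nn)$ such that, for all $\alpha,\beta\in A$:
\begin{enumerate}
\item[(C1)] $\alpha_i^*(\alpha)\le1$ whenever $n_i>0$;
\item[(C2)] $(\alpha,\beta)\ge0$;
\item[(C3)] $(\alpha,\beta)=0$ implies $\supp\alpha\cap\supp\beta\cap\supp\nn=\varnothing$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{strict}
If $A$ is closed, $(A,\nn)$ is strictly excessive, and $c(A,\nn)=1$, then $(A,\nn)$ is a cluster.
\end{proposition}

\begin{proof}
Let $n_i>0$. If $\alpha\in A$ and $\alpha_i^*(\alpha)\ge2$, then $f_\alpha^2v_i\ne0$ by (V1).
If $\alpha,\beta\in R_i(A)$ are orthogonal, then $f_\beta v_i\ne0$ and $(\varpi_i-\beta,\alpha)>0$,
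so $f_\alpha f_\beta v_i\ne0$ by (V2). Both situations are ruled out by Lemma~\ref{two}.
This proves (C1) and (C3).

For (C2), write $S(\alpha)=\supp\alpha\cap\supp\nn$, which is nonempty for $\alpha\in A$.
For any two roots in $A$,
\begin{equation}\label{overlap}
S(\alpha)\cap S(\beta)\ne\varnothing\quad\Longrightarrow\quad(\alpha,\beta)\ge1 .
\end{equation}
Indeed, the value 0 is excluded by (C3), and the value $-1$ would give a root $\alpha+\beta\in A$
violating (C1).

Suppose now that $\alpha,\beta\in A$ and $(\alpha,\beta)=-1$, so that $\gamma=\alpha+\beta\in A$.
Put $I=S(\alpha)$ and $J=\supp\nn\setminus I$. By \eqref{overlap}, $J$ contains $S(\beta)$ and hence is nonempty.
Take $\delta\in R_I(A)$, $\delta\ne\gamma$.
By \eqref{overlap}, $(\delta,\alpha)\ge1$ and $(\delta,\gamma)=1$.
So $(\delta,\beta)\le0$, and $S(\delta)$ is disjoint from $S(\beta)$.
The root $\gamma-\delta$ then has positive coefficients on $S(\beta)$, so it is a positive root.
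Thus $S(\delta)\subseteq S(\gamma)\setminus S(\beta)=I$.
We have shown that $R_I(A)\cap R_J(A)\subseteq\{\gamma\}$. Therefore
\[
|A|+1\ge|R_I(A)|+|R_J(A)|\ge(|p_I(\nn)|+1)+(|p_J(\nn)|+1)=|A|+2,
\]
a contradiction.
\end{proof}

\subsection{Passing to arbitrary configurations}

\begin{lemma}\label{product}
Let $A$ be closed, $|A|=|\nn|$, and let $I\subseteq\supp\nn$ satisfy $|R_I(A)|=|p_I(\nn)|$. Then
\[
c(A,\nn)=c\big(R_I(A),p_I(\nn)\big)\cdot c\big(A\setminus R_I(A),\nn-p_I(\nn)\big).
\]
\end{lemma}

\begin{proof}
Denote the two configurations on the right by $(A',\nn')$ and $(A'',\nn'')$.
Each element of $U_A$ is uniquely a product $u'u''$ with $u'\in U_{A'}$ and $u''\in U_{A''}$.
By (V1), $u''v_i=v_i$ for $\alpha_i\in I$.
A system of type $\nn$ is a pair $(E',E'')$ of systems of types $\nn'$ and $\nn''$.
The element $u'u''$ solves it if and only if $u'$ solves $E'$ and $u''$ solves the translate of $E''$ by $u'$.

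Choose $E'$ general. It has $c(A',\nn')$ solutions in $U_{A'}$, and we may assume that the pair
$(E',E'')$ is general for $E''$ in a nonempty open set. Choose $E''$ in this set so that its finitely
many translates by the solutions of $E'$ are general too.
Each translate has $c(A'',\nn'')$ solutions in $U_{A''}$, and the formula follows from Lemma~\ref{count}.
\end{proof}

\begin{definition}
A configuration $(A,\nn)$ is \emph{clusterable} if $A=R_{\supp\nn}(A)$ and $\supp\nn$ is a disjoint union of
nonempty sets $I_1,\dots,I_k$, $k\ge0$, such that each of the configurations
\[
\big(R_{I_m}(A)\setminus R_{I_1\cup\dots\cup I_{m-1}}(A),\ p_{I_m}(\nn)\big),\qquad 1\le m\le k,
\]
is a cluster.
\end{definition}

These clusters partition $A$, so $|A|=|\nn|$. Separating $I=I_1$ from the other sets, we can restate the
definition recursively: the clusterable configurations are $(\varnothing,0)$ and those $(A,\nn)$ for which,
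for some nonempty $I\subseteq\supp\nn$,
\begin{equation}\label{recursive}
\big(R_I(A),p_I(\nn)\big)\text{ is a cluster and }
\big(A\setminus R_I(A),\nn-p_I(\nn)\big)\text{ is clusterable.}
\end{equation}

\begin{proposition}\label{necessary}
If $A$ is closed, $|A|=|\nn|$, and $c(A,\nn)=1$, then $(A,\nn)$ is clusterable.
\end{proposition}

\begin{proof}
We use induction on $|A|$, the case $A=\varnothing$ being clear.
By Proposition~\ref{zero}, $(A,\nn)$ is excessive.
Let $I$ be minimal among the nonempty subsets of $\supp\nn$ with $|R_I(A)|=|p_I(\nn)|$;
the set $\supp\nn$ itself is one of them. By minimality, $(R_I(A),p_I(\nn))$ is strictly excessive.
Both factors in Lemma~\ref{product} equal 1, so Proposition~\ref{strict} and the induction hypothesis
give \eqref{recursive}.
\end{proof}

\section{Sufficiency of the cluster conditions}

\begin{proposition}\label{sufficient}
If $A$ is closed and $(A,\nn)$ is clusterable, then $c(A,\nn)=1$.
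\end{proposition}

\begin{proof}
We have $c(\varnothing,0)=1$. By \eqref{recursive}, Lemma~\ref{product} and induction,
it is enough to treat a cluster.

Let $n_i>0$ and $\alpha,\beta\in A$. We claim that $f_\alpha f_\beta v_i=0$.
By (C2), $f_\alpha$ and $f_\beta$ commute, so the claim follows from (V1) unless both roots lie in $R_i(A)$.
If they do, then $(\varpi_i,\alpha)=(\varpi_i,\beta)=1$ by (C1), and $(\alpha,\beta)>0$ by (C2) and (C3). Hence
\[
\|\varpi_i-\alpha-\beta\|^2=\|\varpi_i\|^2+2(\alpha,\beta)>\|\varpi_i\|^2,
\]
and the claim follows from (V3).

Thus all terms of degree at least 2 in \eqref{taylor} vanish, and every system of type $\nn$ is affine-linear.
A general one has finitely many solutions, hence at most one.
It has at least one by Proposition~\ref{zero}.
\end{proof}

\section{When $c_{w,\nn}$ equals 1}

\begin{theorem}[{Devyatov \cite[Theorem 6.1]{Dev}}]\label{main}
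Let $G$ be a split semisimple group over any field, with a simply laced Dynkin diagram.
For $w\in W$ and $\nn\in\ZZ^r_{\ge0}$, the equality $c_{w,\nn}=1$ holds exactly when
$(\Phi^+\cap w\Phi^-,\nn)$ is clusterable. In that case $\ell(w)=|\nn|$.
\end{theorem}

\begin{proof}
Each of the two conditions forces $\ell(w)=|\nn|$. Now use \eqref{cell} and apply
Propositions~\ref{necessary} and~\ref{sufficient} to $A=N(w)$.
\end{proof}

\section{Simple clusters and paths in the Dynkin diagram}\label{sec:simple}

It remains to find the degrees of multiplicity-free monomials.
For this we only need to know which inversion sets are clusterable for some $\nn$.

\begin{definition}
A set $C\subseteq\Phi^+$ is a \emph{simple cluster at $i$} if $\alpha_i^*=1$ on $C$ and any two distinct
roots in $C$ have scalar product 1. Recursively, a set $A\subseteq\Phi^+$ is \emph{simply clusterable} if it
is empty or if, for some $i$, the set $R_i(A)$ is a nonempty simple cluster at $i$ and $A\setminus R_i(A)$ is
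simply clusterable.
\end{definition}

\begin{lemma}\label{simple}
A set $A$ is simply clusterable if and only if $(A,\nn)$ is clusterable for some $\nn$.
\end{lemma}

\begin{proof}
Suppose that $A$ is exhausted by removing nonempty simple clusters $C_1,\dots,C_k$ at $i_1,\dots,i_k$ as in
the definition. These indices are distinct, and each $(C_m,|C_m|e_{i_m})$ is a cluster.
So we can take $\nn=\sum_m|C_m|e_{i_m}$.

Conversely, let $(A,\nn)$ be clusterable. List $\supp\nn$ starting with the elements of $I_1$, then those of
$I_2$, and so on. For each $\alpha_i$ in turn, remove all remaining roots with $\alpha_i$ in their support.
If $\alpha_i\in I_m$, the removed roots lie in the $m$th cluster, so by (C1)--(C3) they form a simple cluster
at $i$, possibly empty. At the end no roots remain.
\end{proof}

We recall two facts about $W$ \cite[\S\S1.7, 1.10]{HumCox}.
First, if $v=\sigma_{j_1}\cdots\sigma_{j_l}$ is reduced, then $N(v)$ consists of the distinct roots
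$\beta_k=\sigma_{j_1}\cdots\sigma_{j_{k-1}}\alpha_{j_k}$.
Second, let $W_J$ be the subgroup generated by the reflections in $J\subseteq\Pi$, and let $\alpha_i\in J$.
Then multiplication is a bijection from the set of pairs $(u,v)$ with $u\in W_{J\setminus\{\alpha_i\}}$,
$v\in W_J$, $R_i(N(v))=N(v)$ onto $W_J$, and $N(uv)=N(u)\sqcup uN(v)$. For such a pair,
$R_i(N(u))=\varnothing$ and $u$ preserves $\alpha_i^*$, so
\begin{equation}\label{parabolic}
R_i(N(uv))=uN(v),\qquad N(uv)\setminus R_i(N(uv))=N(u).
\end{equation}

\begin{lemma}\label{path}
The set $N(v)$ is a nonempty simple cluster at $i$ if and only if $v=\sigma_{j_1}\cdots\sigma_{j_l}$
for a simple path $j_1=i,j_2,\dots,j_l$ in the Dynkin diagram.
\end{lemma}

\begin{proof}
A simple path gives a reduced word with $\beta_k=\alpha_{j_1}+\dots+\alpha_{j_k}$, and these roots form a
simple cluster at $j_1$.
Conversely, let $N(v)$ be a nonempty simple cluster at $i$, and take a reduced word for $v$.
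Since $\beta_1=\alpha_{j_1}$, we have $j_1=i$. For $k\ge2$ we have
$\sigma_{j_1}\cdots\sigma_{j_{k-1}}=\sigma_{\beta_{k-1}}\cdots\sigma_{\beta_1}$, so
\[
\alpha_{j_k}=\sigma_{\beta_1}\cdots\sigma_{\beta_{k-1}}\beta_k=\beta_k-\beta_{k-1},
\]
because $\beta_k-\beta_{k-1}$ is orthogonal to $\beta_1,\dots,\beta_{k-2}$.
It follows that $(\alpha_{j_k},\alpha_{j_m})$ is $-1$ for $m=k+1$ and $0$ for $m>k+1$.
So $j_1,\dots,j_l$ is a simple path.
\end{proof}

Regard $J\subseteq\Pi$ as a subdiagram. Let $\lambda_i(J)$ be the largest number of vertices of a simple path
in $J$ starting at $\alpha_i$, and let $d(J)$ be the largest length of an element $w\in W_J$ with $N(w)$
simply clusterable.

\begin{proposition}\label{recursion}
The degrees of multiplicity-free monomials are $0,1,\dots,d(\Pi)$.
We have $d(\varnothing)=0$ and, for $J\ne\varnothing$,
\[
d(J)=\max_{\alpha_i\in J}\big(\lambda_i(J)+d(J\setminus\{\alpha_i\})\big).
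\]
\end{proposition}

\begin{proof}
The largest degree is $d(\Pi)$ by Theorem~\ref{main} and Lemma~\ref{simple}.
If $c_{w,\nn}=1$ and $n_i>0$, then \eqref{chevalley} expresses 1 as a combination of the numbers
$c_{w',\nn-e_i}$ with nonnegative integer coefficients. One of these numbers equals 1, so all smaller degrees occur.

By \eqref{parabolic} and Lemma~\ref{path}, the nontrivial $w\in W_J$ with $N(w)$ simply clusterable are exactly
the products $uv$ in which $v$ comes from a simple path in $J$ starting at some $\alpha_i$,
and $u\in W_{J\setminus\{\alpha_i\}}$ has $N(u)$ simply clusterable.
Since $\ell(uv)=\ell(u)+\ell(v)$, the formula follows.
\end{proof}

\section{The maximal degrees}\label{sec:num}

\begin{theorem}[{Devyatov \cite[Section 8]{Dev}}]\label{degrees}
The largest degree of a multiplicity-free monomial is $\binom{r+1}2$ in type $A_r$, is $\binom{r+1}2-1$ in type
$D_r$ $(r\ge4)$, and is $\binom{r+1}2-2$ in type $E_r$ $(r=6,7,8)$.
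For a disconnected simply laced diagram, it is the sum of these numbers over the components.
All smaller degrees occur.
\end{theorem}

\begin{proof}
We use Proposition~\ref{recursion}. A path lies in one component, so $d$ is additive over components, by
induction. Next, $\lambda_i(J)\le|J|$, with equality exactly when $J$ is a path with endpoint $\alpha_i$.
By induction, $d(J)\le\binom{|J|+1}2$, and for nonempty $J$ equality holds exactly when $J$ is a path.
This settles type $A_r$ and gives the upper bound in type $D_r$.
That bound is attained at $i=r$, where $\lambda_r(\Pi)=r-1$ and the remaining diagram is $A_{r-1}$.

In type $E_r$, the choice $i=2$ gives $\lambda_2(\Pi)=r-2$ and leaves $A_{r-1}$.
It contributes $r-2+\binom r2=\binom{r+1}2-2$ to the maximum.
For $i\ne2$ we have $\lambda_i(\Pi)\le r-1$, and the remaining diagram is not a path.
So the contribution is at most $r-1+\binom r2-1$, which is the same number.
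\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, 1968.

\bibitem{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no, N.~Zhang,
\emph{When are multidegrees positive?}, Adv. Math. 374 (2020), 107382; arXiv:2005.07808.

\bibitem{Che} C.~Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces $G/B$},
Proc. Sympos. Pure Math. 56, Part 1 (1994), 1--23.

\bibitem{Dem} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees},
Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 53--88.

\bibitem{Dev} R.~Devyatov, \emph{Multiplicity-free products of Schubert divisors}, arXiv:1711.02058.

\bibitem{DevCd} R.~Devyatov, \emph{An estimate of canonical dimension of groups based on Schubert calculus},
arXiv:2011.00950.

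\bibitem{EG} A.~Esterov, G.~Gusev, \emph{Systems of equations with a single solution},
J. Symbolic Comput. 68 (2015), 116--130; arXiv:1211.6763.

\bibitem{Hall} P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. 10 (1935), 26--30.

\bibitem{HumLie} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem{HumCox} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.

\bibitem{KK} K.~Kaveh, A.~G.~Khovanskii, \emph{Mixed volume and an extension of intersection theory of divisors},
Mosc. Math. J. 10 (2010), 343--375.

\bibitem{Kle} S.~L.~Kleiman, \emph{The transversality of a general translate},
Compositio Math. 28 (1974), 287--297.

\bibitem{RZ} E.~Richmond, K.~Zainoulline,
\emph{The unimodular degree and the $w$-index of a Kac--Moody root system}, arXiv:2612.12261.

\bibitem{Zai} K.~Zainoulline,
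\emph{The canonical dimension of a semisimple group and the unimodular degree of a root system},
arXiv:2108.07835.

\end{thebibliography}
\end{document}
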